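\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemA}{Lemma 1.1.1}
\newtheorem*{propB}{Proposition 1.1.2}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The maximal compactification of a proper action]{On the maximal zero-dimensional compactification of a proper action: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Manoussos and Strantzalos showed that a properly discontinuous action of a non-compact group on a locally compact, connected and paracompact space $X$ has a maximal zero-dimensional compactification $\mu X$ in which the action is proper, equicontinuous and indivisible off the limit set. Their proof goes through an equivariant inverse system of polyhedra and Abels' theory of ends of proper actions. We give a short proof from elementary point-set topology. The three properties amount to the single condition that translates of compact subsets of $X$ become small, and this condition passes to suprema of compactifications. The proof applies to all proper actions, does not use paracompactness, and shows that $\mu X$ is the greatest compactification of its kind. It also shows that the limit set is perfect or has at most two points. Finally, we correct an application of the theorem to the number of ends, by exhibiting a properly discontinuous action of an infinite group on a connected space with exactly three ends.
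\end{abstract}

\maketitle

\section*{Introduction}
A proper action on a locally compact and connected space $X$ always extends to the end point compactification $\varepsilon X$. The extension behaves well if $X$ has \textit{property Z}, that is, if each compact subset of $X$ lies in a compact connected subset. Without this property $\varepsilon X$ may be too large, and Manoussos and Strantzalos \cite{MS} found the compactification that should replace it. The aim of this paper is a short proof of their theorem.

Let $(G,X)$ be a proper action of a non-compact group, and let $Y$ be a zero-dimensional compactification of $X$ (one with zero-dimensional remainder) to which the action extends. The \textit{limit set} $L\subseteq Y\setminus X$ consists of the limits of the nets $\{g_ix\}$ with $x\in X$ and $\{g_i\}$ divergent in $G$. We call $Y$ \textit{admissible} if the action $(G,Y\setminus L)$ is

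(a) proper,

(b) equicontinuous for the uniformity inherited from $Y$, and

(c) indivisible: if $g_iy_0\to e\in L$ for one point $y_0\in Y\setminus L$, then $g_iy\to e$ for all $y\in Y\setminus L$.

\smallskip
We prove the following for every proper action of a non-compact group on a locally compact and connected space $X$.

(1) There is a greatest admissible compactification $\mu X$ (Theorem 5.1).

(2) Its limit set $\mu L$ has at most two points or is a perfect compact set. It has at most two points if $G$ is abelian (Theorem 5.2).

(3) If $X$ has property Z, then $\mu X=\varepsilon X$ (Corollary in Section 5).

\smallskip
For properly discontinuous actions on paracompact spaces, and with ``maximal'' in place of ``greatest'', these are the main results of \cite{MS}: Theorem 6.2, its Corollary, and Theorem 6.3. A greatest element is the only maximal one, so the two papers deal with the same space $\mu X$.

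In \cite{MS} this space is reached by way of fundamental sets, invariant coverings, their nerves and equivariant partitions of unity. The action is written as an inverse limit of actions on polyhedra, Abels' theorems are applied to each polyhedron, and maximality requires a further argument with invariant pseudometrics. None of this is needed here. We consider the compactifications in which the translates of each compact subset of $X$ become small, and take their supremum (Section 3). Such compactifications are admissible, because two non-empty open sets that contain each other's boundaries cover a connected space (Section 4). Conversely, (b) and (c) make translates small, and this is the maximality (Section 5).

Sections 2 and 6 are not used in this proof. They concern the application of the main theorem given in \cite[Theorem 7.1]{MS}, part (a) of which implies that a locally compact, connected and paracompact space with a properly discontinuous action of an infinite group has at most two or infinitely many ends. In Section 2 we show by an example with three ends that this is not true in general. In Theorem 6.1 we prove it for groups with a closed, non-compact, compactly generated subgroup.

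The earlier work, and what we take from it, is as follows. Moving the compact boundary of a neighborhood of an end by a group element is the classical device of Freudenthal \cite{Fr} and Hopf \cite{Ho}. Indivisibility was studied by Lam \cite{La}. For spaces with property Z, properness and indivisibility off the limit set in $\varepsilon X$, and the count of the limit points, are due to Abels \cite{Ab1}; see also \cite[Section 9]{Geo} for arcwise connected spaces. The connectedness argument that we apply to group elements near infinity is applied in \cite[Proposition 1.1.3]{MS} to elements near the identity.

The smallness of translates is also a known condition. For a group acting on itself it underlies the Specker compactifications of \cite{Ab2}. Its name, \textit{perspectivity}, comes from Gerasimov \cite{Ger} and de Souza \cite{dS}, and the latter shows, for cocompact properly discontinuous actions, that it is preserved by limits. The conclusion of our Lemma 4.2 is the convergence property of Gehring and Martin \cite{GM}, and the way in which properness and the size of the limit set follow from that property is standard \cite{Bo,To}. The closest result to Lemma 4.2 that we know is Toromanoff's \cite[Theorem D]{To}: a compactly generated locally compact group acts on each of its Specker compactifications with the convergence property. What we add is that on a connected space this implication needs no compact generation, cocompactness or property Z, and that perspectivity is then equivalent to admissibility. None of the results on actions just mentioned is assumed below.

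\section{Preliminaries}
Spaces and groups are Hausdorff, actions are continuous, and $X$ is non-empty, locally compact and connected.

\medskip
\noindent\textbf{1.1.} Every compactification of $X$ is connected and contains $X$ as an open subset. For two compactifications we write $Y\leq Y'$ if the identity of $X$ extends to a continuous map $p:Y'\to Y$. Such a map is onto, and it sends remainder to remainder. Indeed, if $p(y)=x\in X$, then a net in $X$ that converges to $y$ also converges to $x$ in $X$, so $y=x$.

The \textit{end point compactification} $\varepsilon X$ is the greatest zero-dimensional compactification of $X$. It is obtained from $\beta X$ by collapsing each component of $\beta X\setminus X$ to a point, and these points are the \textit{ends} of $X$. Every homeomorphism of $X$ extends to $\varepsilon X$, as it does to the one-point compactification.

\begin{lemA}
Let $Y$ be a zero-dimensional compactification of $X$.

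(a) Every open neighborhood $W$ of a point $y\in Y$ contains the closure of an open neighborhood $U$ of $y$ with $\partial U\subseteq X$.

(b) If $U\neq\emptyset$ and $V$ are open in $Y$, $\partial U\subseteq V$ and $\partial V\subseteq U$, then $U\cup V=Y$.
\end{lemA}

\begin{proof}
(a) Split $Y\setminus X$ into disjoint compact sets $A$ and $B$, possibly empty, with $A\subseteq W$ and $y\notin B$. By normality there is an open set $U$ with $A\cup\{y\}\subseteq U\subseteq\overline U\subseteq W\setminus B$. Its boundary misses $A\cup B$.

(b) The non-empty set $U\cup V=\overline U\cup\overline V$ is open and closed.
\end{proof}

The next statement is \cite[Proposition 1.1.3]{MS}. It is needed only for non-discrete groups.

\begin{propB}
Let $G$ act on $X$. If every $g\in G$ extends to a homeomorphism of a zero-dimensional compactification $Y$, then the extended action is continuous.
\end{propB}

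\begin{proof}
It is enough to check continuity at $(1,y)$. Let $y\in W\subseteq\overline W\subseteq U$, where $U$ and $W$ are open with boundaries in $X$, and put $V=Y\setminus\overline W$. The sets $\partial V\subseteq U$ and $\partial U\subseteq V$ are compact subsets of $X$, so $g\partial V\subseteq U$ and $g^{-1}\partial U\subseteq V$ for $g$ near $1$. For these $g$, Lemma 1.1.1(b) gives $U\cup gV=Y$, whence $gW\subseteq U$.
\end{proof}

\noindent\textbf{1.2.} A net $\{g_i\}$ in $G$ is \textit{divergent}, written $g_i\to\infty$, if it has no cluster point. Then $g_i^{-1}\to\infty$ as well. An action on a space $\Omega$ is \textit{proper} if there are no nets $g_i\to\infty$ and $\{y_i\}$ such that both $\{y_i\}$ and $\{g_iy_i\}$ converge in $\Omega$. For locally compact $\Omega$ this means that
\begin{equation}\label{proper}
G(K,K')=\{g\in G\,|\,gK\cap K'\neq\emptyset\}\ \text{ is compact for all compact } K,K'\subseteq\Omega.
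\end{equation}
In particular, $G$ is then locally compact. The \textit{properly discontinuous} actions are the proper actions of discrete groups. An action on a uniform space is \textit{equicontinuous} if, for each entourage $W$, each point $y$ has a neighborhood $N$ with $(gy',gy)\in W$ for all $y'\in N$ and $g\in G$.

\section{A counterexample}
We construct a properly discontinuous action of an infinite abelian group on a locally compact, connected and metrizable space with exactly three ends. Its end point compactification is not admissible. A reader interested only in the main theorem may pass to Section 3.

\medskip
\noindent\textbf{2.1.} Let $T$ be the tree formed by three edges at a common vertex, and let $E$ be the set of its three leaves. Let $G=\bigoplus_{n\geq1}\mathbb Z/2$, and let $H_n$, for $n\geq0$, be the sum of the first $n$ summands. The group $G$ acts on $T^G$ by shifts. We identify each $e\in E$ with the constant map of value $e$, on any domain. A coset of $H_n$ is \textit{exceptional} for a map $\varphi$ if the restriction of $\varphi$ to it is not one of these three constants. Put
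$$
Y=\{\varphi\in T^G\,|\,\text{for each $n$, at most one coset of $H_n$ is exceptional for $\varphi$}\}
$$
and $X=Y\setminus E$. That a given coset is exceptional is an open condition on $\varphi$. So $Y$ is compact, metrizable and invariant, and $X$ is locally compact and invariant.

The open sets $X_n=\{\varphi\in Y\,|\,H_n\text{ is exceptional for }\varphi\}$ increase and have union $X$. Moreover, $gX_n\cap X_n=\emptyset$ for $g\notin H_n$. Thus $(G,X)$ is properly discontinuous.

\medskip
\noindent\textbf{2.2.} Let $Y_n\subseteq T^{H_n}$ be defined by the same condition as $Y$, imposed on the cosets contained in $H_n$, and let $r_n:Y\to Y_n$ be the restriction. Extending a member of $Y_n$ by a constant from $E$ gives a member of $Y$. Splitting $H_{n+1}$ into $H_n$ and its other coset, we find
$$
Y_0=T,\qquad Y_{n+1}=(Y_n\times E)\cup(E\times Y_n).
$$
By induction, each $Y_n$ is a finite connected graph.

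\smallskip
\textit{Claim: If $N\subseteq Y_n$ is connected and $N\cap E=\{e\}$, then $r_n^{-1}(N)\cap X$ is connected and dense in $r_n^{-1}(N)$.}

For $m\geq n$ let $N_m$ be the preimage of $N$ in $Y_m$. Then
$$
N_{m+1}=(N_m\times E)\cup(\{e\}\times Y_m),
$$
so each $N_m$ is connected. Fix $c\in E\setminus\{e\}$, and let $C_m\subseteq Y$ consist of the members of $N_m$ extended by $c$. The sets $C_m$ are connected and increasing, and they lie in $X$ because $c\notin N$. Each $\varphi\in r_n^{-1}(N)$ agrees on $H_m$ with a member of $C_m$. Hence the connected set $\bigcup C_m$ is dense in $r_n^{-1}(N)$, and the claim follows.

\medskip
\noindent\textbf{2.3.} Taking $n=0$ and $N=(T\setminus E)\cup\{e\}$ for the three choices of $e$, we cover $X$ by three connected sets with a common point. So $X$ is connected.

Taking all $n$ and small connected open neighborhoods $N$ of $e$ in $Y_n$, we obtain a basis of open neighborhoods $W$ of $e$ in $Y$ such that $W\cap X$ is connected and dense in $W$. In particular, $Y$ is a zero-dimensional compactification of $X$. The fiber of $\varepsilon X\to Y$ over $e$ is the intersection of the closures in $\varepsilon X$ of the sets $W\cap X$. As a directed intersection of continua it is connected, so it is a single end. Therefore $Y=\varepsilon X$, and $X$ has exactly three ends.

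If $\varphi\in X$ equals $c\in E$ outside a finite set, then $g_i\varphi\to c$ whenever $g_i\to\infty$. Since $c$ is arbitrary, indivisibility fails in $\varepsilon X$.

\medskip
\noindent\textbf{Remark.} The example contradicts \cite[Theorem 7.1(a)]{MS}. It also contradicts \cite[Proposition 5.2]{MS}, which is used there and asserts that $\mu X=\varepsilon X$ whenever $X$ has finitely many ends. The main results of \cite{MS} do not depend on these two statements.

\section{The basic construction}
From now on $(G,X)$ is a proper action of a non-compact group, and $x_0\in X$ is a base point. By \eqref{proper}, $X$ is not compact.

\begin{definition}
A zero-dimensional compactification $Y$ of $X$ is \textit{perspective} if the action extends to $Y$ and the following holds. Whenever $g_i\to\infty$ and $g_ix_0\to a$ in $Y$, we have $g_iK\subseteq U$ eventually, for every compact $K\subseteq X$ and every neighborhood $U$ of $a$.
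\end{definition}

The one-point compactification is perspective, by 1.1 and \eqref{proper}. Let $\{Y_\lambda\}$ be the family of all perspective compactifications; regarded as quotients of $\beta X$, they form a set. Embed $X$ diagonally in $\prod_\lambda Y_\lambda$ and define
$$
\mu X=\text{the closure of $X$ in }\textstyle\prod_\lambda Y_\lambda .
$$

\begin{proposition}
$\mu X$ is the greatest perspective compactification of $X$.
\end{proposition}

\begin{proof}
The coordinatewise action preserves $\mu X$ and extends $(G,X)$. The projections show that $Y_\lambda\leq\mu X$ for every $\lambda$. They send remainder to remainder, so $\mu X\setminus X$ lies in the zero-dimensional space $\prod_\lambda(Y_\lambda\setminus X)$. The condition of the definition holds in each coordinate, and a basic neighborhood restricts only finitely many coordinates, so the condition holds in $\mu X$.
\end{proof}

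\section{The embedding of the action in $\mu X$ and its basic properties}
In this section $Y$ is a perspective compactification, for instance $\mu X$, and $L$ is its limit set. The set $L$ is non-empty and invariant, and it misses $X$ by properness.

\begin{theorem}
Every perspective compactification is admissible and has compact limit set.
\end{theorem}

All the assertions come from one lemma.

\begin{lemma}
Let $g_i\to\infty$. After passing to a subnet, there are $a,b\in L$ such that
$$
g_iy_i\to a\quad\text{whenever}\quad y_i\to y\ \text{in $Y$ and}\ y\neq b.
$$
\end{lemma}

\begin{proof}
Pass to a subnet with $g_ix_0\to a$ and $g_i^{-1}x_0\to b$; then $a,b\in L$. Let $y_i\to y\neq b$. By Lemma 1.1.1(a), take an arbitrarily small open set $U\ni a$ and an open set $V\ni b$ with $y\notin\overline V$, both with boundary in $X$. These boundaries are compact. Perspectivity, applied to $\{g_i\}$ and to $\{g_i^{-1}\}$, gives eventually
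$$
g_i\partial V\subseteq U\qquad\text{and}\qquad g_i^{-1}\partial U\subseteq V.
$$
So $U$ and $g_iV$ contain each other's boundaries, and $U\cup g_iV=Y$ by Lemma 1.1.1(b). Eventually $y_i\notin V$, and then $g_iy_i\in U$.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Put $\Omega=Y\setminus L$. In the lemma, the condition $y\neq b$ holds for every $y\in\Omega$.

(a) If $g_i\to\infty$ and $y_i\to y\in\Omega$, then a subnet of $\{g_iy_i\}$ converges to a point of $L$. So $\{g_iy_i\}$ does not converge in $\Omega$.

(b) If equicontinuity fails at $y\in\Omega$, there are an entourage $W$ of $Y$ and nets $y_i\to y$ and $\{g_i\}$ with $(g_iy_i,g_iy)\notin W$ for all $i$. But along a subnet, $g_iy_i$ and $g_iy$ have a common limit. This follows from continuity if $\{g_i\}$ has a cluster point, and from the lemma if it has none. We have a contradiction.

(c) Let $y_0,y\in\Omega$ and $g_iy_0\to e\in L$. Then $g_i\to\infty$, since a cluster point $g$ would give $e=gy_0\in\Omega$. By the lemma, each subnet has a further subnet along which $g_iy$ and $g_iy_0$ have a common limit. Hence $g_iy\to e$.

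Finally, (c) gives $L\subseteq\overline{Gx_0}\setminus X$. The reverse inclusion holds because $g_ix_0\to e\notin X$ forces $g_i\to\infty$. So $L$ is compact.
\end{proof}

In particular $\Omega$ is locally compact, and $(G,\Omega)$ is properly discontinuous when $(G,X)$ is.

\section{The maximality of $\mu X$ and the cardinality of $\mu L$}
We can now prove statements (1)--(3) of the introduction.

\begin{theorem}
Let $(G,X)$ be a proper action of a non-compact group on a locally compact and connected space. Then $\mu X$ is a zero-dimensional compactification of $X$ with the following properties.

(a) The action extends to $\mu X$.

(b) If $\mu L$ is the limit set, the action $(G,\mu X\setminus\mu L)$ is proper, equicontinuous for the uniformity inherited from $\mu X$, and indivisible.

\noindent Every zero-dimensional compactification $Y$ with these properties satisfies $Y\leq\mu X$.
\end{theorem}

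\begin{proof}
By Proposition 3.1 and Theorem 4.1, it remains only to see that an admissible $Y$ is perspective. Let $g_i\to\infty$ and $g_ix_0\to a$, and let $U$ be a neighborhood of $a$. By indivisibility, $g_ix\to a$ for every $x\in X$. By equicontinuity, every $x\in X$ then has a neighborhood $N$ with $g_iN\subseteq U$ eventually. A compact set $K\subseteq X$ is covered by finitely many such $N$, so $g_iK\subseteq U$ eventually.
\end{proof}

\begin{corollary}
For a space $X$ with property Z we have $\mu X=\varepsilon X$.
\end{corollary}

\begin{proof}
The action extends to $\varepsilon X$ by 1.1, and it suffices to show that $\varepsilon X$ is perspective. Let $g_i$, $a$, $K$ and $U$ be as in the definition. We may assume that $K$ is connected and contains $x_0$, and that $U$ is open with $\partial U\subseteq X$. Eventually the connected set $g_iK$ meets $U$ and, by \eqref{proper}, misses $\partial U$. It then lies in $U$.
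\end{proof}

\begin{theorem}
The compact set $\mu L$ has at most two points or is perfect. At most two points of $\mu X$ are fixed by $G$. If $G$ is abelian, $\mu L$ has at most two points.
\end{theorem}

\begin{proof}
Let $e\in\mu L$, say $g_ix\to e$ with $x\in X$ and $g_i\to\infty$. Pass to a subnet as in Lemma 4.2. Since $x\neq b$, we have $a=e$.

If $\mu L$ has at least three points, choose distinct $c,d\in\mu L\setminus\{b\}$. For each $i$ the points $g_ic$ and $g_id$ of $\mu L$ are distinct, and both nets tend to $e$. So $e$ is not isolated in $\mu L$.

A fixed point $c\neq b$ satisfies $c=g_ic\to a$, so all fixed points lie in $\{a,b\}$. If $G$ is abelian, then $he=\lim hg_ix=\lim g_i(hx)=e$ for all $h\in G$, so every point of $\mu L$ is fixed.
\end{proof}

\section{An application}
We close with a corrected form of \cite[Theorem 7.1]{MS}. Let $G_0$ be the identity component of $G$. Part (b) below is the assertion made there. Part (a) includes the case in which $G_0$ is compact and $G/G_0$ has an infinite \textit{finitely generated} discrete subgroup. By Section 2, the words in italics cannot be omitted.

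\begin{theorem}
Let $G$ act properly on a locally compact and connected space $X$.

(a) If $G$ has a closed, non-compact, compactly generated subgroup, then $X$ has at most two or infinitely many ends.

(b) If $G_0$ is not compact, then $X$ has at most two ends.
\end{theorem}

\begin{proof}
In (a), suppose that there are finitely many ends. The elements of the given subgroup that fix all ends form an open subgroup of finite index in it, which is again non-compact and compactly generated. In (b), the connected group $G_0$ is compactly generated, and it fixes all ends because its orbits are connected. So in both cases we may assume that $G$ is non-compact, is generated by a compact symmetric neighborhood $S$ of $1$, and fixes every end. We show that $\varepsilon X$ is perspective. Then $\mu X=\varepsilon X$, and Theorem 5.2 leaves room for at most two ends.

Let $g_i\to\infty$ and $g_ix_0\to a$, and let $U\ni a$ be open with $\partial U\subseteq X$. Call $U$ and $\varepsilon X\setminus\overline U$ the two \textit{sides}. The compact set
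$$
D=S\overline U\cap S(\varepsilon X\setminus U)
$$
contains $\partial U$. It lies in $X$, since a fixed point in $D$ belongs to $\partial U$. If $y\notin D$, then $Sy$ lies in one side.

Let $x\in X$, and let $K\subseteq X$ be a compact neighborhood of $x$. By \eqref{proper}, we have $G(K,D)\subseteq\operatorname{int}S^n$ for some $n$. For $g$ in the compact set $S^{n+1}\setminus\operatorname{int}S^n$ we have $gx\notin\partial U$. Hence $x$ has a neighborhood $N\subseteq K$ such that, for each of these $g$, the set $gN$ lies in one side. The same follows for every $g\notin S^n$ by induction on word length. Indeed, if $h\notin S^n$ and $hN$ lies in one side, then $hN$ misses $D$, so $ShN$ lies in that side.

Thus $g_iN$ lies in one side for each sufficiently large $i$. Consequently, if $N$ meets the set
$$
A=\{x'\in X\,|\,g_ix'\in U\text{ eventually}\},
$$
then $g_iN\subseteq U$ eventually. It follows that $A$ is open and closed in $X$. Since $x_0\in A$, we get $A=X$. Covering a compact subset of $X$ by finitely many sets $N$ completes the proof.
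\end{proof}

\end{document}
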